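\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pe}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the sharp asymptotics for arm probabilities\\
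in critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Gao, Li and Zhuang showed that the half-plane and polychromatic planar arm
probabilities of critical site percolation on the triangular lattice are
asymptotic to pure powers of the radius, in most cases with a power-law error.
We give a shorter proof of their three theorems from the same external inputs.
Their couplings of conditioned measures, and the strong separation lemmas behind
them, are replaced by an exchange of two independent configurations inside a
circle.
\end{abstract}

\section{Introduction}

Critical site percolation on the triangular lattice has a conformally invariant
scaling limit, by the work of Smirnov \cite{Sm} and of Camia and Newman
\cite{CN}. Much of its quantitative theory is expressed through arm events, which
ask for several disjoint monochromatic crossings of an annulus. Smirnov and Werner
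\cite{SW} showed that $j$ arms reach distance $n$ with probability
$n^{-\beta_j+o(1)}$ in the half-plane and, when both colors occur,
$n^{-\alpha_j+o(1)}$ in the plane, where
\[
\beta_j=j(j+1)/6,\qquad \alpha_j=(j^2-1)/12 .
\]

Schramm \cite[Problem 3.1]{Sch} asked for sharper estimates. Bounds up to constants
were known in three cases with an integer exponent (see \cite{No}), and Mendelson,
Nachmias and Watson \cite{MNW} determined the half-plane one-arm probability up to
a factor $e^{O(\sqrt{\log\log n})}$. Du, Gao, Li and Zhuang \cite{DGLZ} then
obtained sharp asymptotics for both families. They start from the power-law rate
of convergence of the exploration path to ${\rm SLE}_6$, due to Binder and
Richards \cite{BR,Ri}. That rate only controls mesoscopic scales. Most of their
work goes into carrying it down to the lattice scale, by coupling conditioned
measures in the manner of Garban, Pete and Schramm \cite{GPS}.

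In this paper we prove the same theorems without those couplings.

\subsection{Main results}

We keep the notation of \cite{DGLZ}; full definitions are in
Section~\ref{sec:events}. Let $b_j(r,n)$ be the probability of $j$ alternating
arms across the semi-annulus of radii $r$ and $n$. Let $h_j(r,n)$ be the
probability of $j$ alternating arms from $[-r,r]$ to the semicircle of radius $n$.
Below, $r\ge1$ is fixed, $n\to\infty$ through real values, and $c>0$ depends only
on $j$. Each leading constant is positive unless the event is empty for all
large~$n$.

\begin{theorem}\label{thm:half}
For $j\ge1$ there are constants $C_b(j,r)$ and $C_h(j,r)$ such that
\[
b_j(r,n)=C_b\,n^{-\beta_j}\big(1+O(n^{-c})\big),\qquad
h_j(r,n)=C_h\,n^{-\beta_j}\big(1+O(n^{-c})\big).
\]
\end{theorem}

In the plane, $a_j(r,n)$ is the probability of $j$ arms whose colors alternate as
far as parity allows. For $x_j(r,n)$ the arms must also land on prescribed arcs,
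and for $y_j(r,n)$ certain pairs of them must in addition be connected.

\begin{theorem}\label{thm:plane}
For $j\ge2$ there are constants $C_x(j,r)$ and $C_y(j,r)$ such that
\[
x_j(r,n)=C_x\,n^{-\alpha_j}\big(1+O(n^{-c})\big),\qquad
y_j(r,n)=C_y\,n^{-\alpha_j}\big(1+O(n^{-c})\big).
\]
\end{theorem}

\begin{theorem}\label{thm:free}
For $j\ge2$ there is a constant $C_a(j,r)$ such that
$a_j(r,n)=C_a\,n^{-\alpha_j}(1+o(1))$.
\end{theorem}

\subsection{Comments}

As in \cite{DGLZ}, where the idea is credited to Li and Shiraishi \cite{LS}, the
asymptotics come from an estimate on ratios. We prove it with two independent
scale factors, so that summing a geometric series twice gives the theorems.

\begin{proposition}\label{prop:ratio}
Let $f(n)$ be one of $b_j(r,n)$, $h_j(r,n)$, $x_j(r,n)$, $y_j(r,n)$, and suppose
that $f$ is not eventually zero. Then, uniformly in $\lambda,\mu\in[1,2]$,
\begin{equation}\label{eq:ratio}
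\frac{f(\lambda\mu n)}{f(\lambda n)}=\frac{f(\mu n)}{f(n)}\big(1+O(n^{-c})\big).
\end{equation}
\end{proposition}

The proof has two steps. The first shows that such a ratio hardly depends on what
is required at the inner boundary, and this is where we depart from \cite{DGLZ}.
Take two independent configurations, each with its own inner and outer
requirement, and exchange their colors inside a circle. This map preserves the
product measure. If the arms survive, it also exchanges the inner requirements. So
we only need to know that they are likely to survive at one of logarithmically
many circles.

In the half-plane all arms may be taken red, and this follows at once from
Menger's theorem and the FKG inequality. No separation of arms is needed. In the
plane it follows from one application of FKG and RSW, together with classical
up-to-constants estimates for unconditioned arms. We use no faces, no stopping
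sets and no separation lemma conditioned on an initial configuration. A single
statement (Proposition~\ref{prop:swap}) covers all five arm events and both
parities of $j$.

The second step compares two mesh sizes when the inner radius is mesoscopic. Here
we follow \cite{DGLZ}. The description of the events by the exploration path, the
enlarged domain, and the use of three-arm and six-arm bounds are taken from there.
We need only a one-sided comparison, because we average over the inner radius. The
deduction of Theorem~\ref{thm:free} from Theorem~\ref{thm:plane} is also theirs.
Like their proof, ours relies on the theorem of Binder and Richards, which we
quote from a preprint and a thesis and do not reprove. No result of \cite{DGLZ}
is used.

The tools of the first step have antecedents. Exchanging parts of two independent
samples at the first opportunity is the argument of Karlin and McGregor \cite{KM}.
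Kesten \cite{K86} used FKG to find circuits under a one-arm conditioning. Beffara
and Nolin \cite{BN} glued $j$ arms of one color using $j$ circuits and Menger's
theorem. The absence of four-arm points on a fixed curve underlies the gluing
theorem of Schramm and Smirnov \cite{SS}.

Section~\ref{sec:prep} contains definitions and quoted results.
Section~\ref{sec:swap} carries out the first step, except for two planar lemmas
that are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:main} carries out
the second step and proves the theorems. The appendix proves a standard fact that
is needed only for Theorem~\ref{thm:free}.

\section{Notation and preparatory results}\label{sec:prep}

\subsection{Notation and conventions}

The hexagons dual to the triangular lattice are independently red or blue with
probability $1/2$. The circles $C_R$ and upper semicircles $C_R^+$ are discretized
by arbitrary nested families of simple lattice curves that follow them within a
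bounded distance. These bound the discs $B_R$, half-discs $B_R^+$, annuli $A(r,R)$
and semi-annuli $A^+(r,R)$. End points of boundary arcs may also be rounded by a
bounded amount. We write $B(z,\rho)$ for a Euclidean ball. Constants $c,C$ may
depend on $j$ and on the discretization, and may change from line to line.

An \emph{arm} between two boundary arcs of a domain is a self-avoiding
monochromatic path of hexagons in the domain, from an edge of one arc to an edge of
the other. These edges are its \emph{feet}. In topological arguments an arm is the
curve that joins the midpoints of its feet through the centers of its hexagons.

\subsection{Arm events}\label{sec:events}

The event $\Bc_j(s,n)$ asks for $j$ disjoint arms from $C_s^+$ to $C_n^+$ in
$A^+(s,n)$, colored red, blue, red, \dots\ counterclockwise. The event
$\Hc_j(s,n)$ asks for such arms from $[-s,s]$ to $C_n^+$ in $B_n^+$.

In the plane, let $j\ge2$ and put
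\[
\pa=-\mathrm i,\quad \pb=e^{2\pi\mathrm i/3},\quad \pc=e^{\pi\mathrm i/3},\qquad
l=\lfloor j/4\rfloor+\lfloor (j+1)/4\rfloor+1,\quad m=\lfloor (j-1)/2\rfloor .
\]
A \emph{system} in $A(s,n)$ is a list of disjoint arms across it, in
counterclockwise cyclic order,
\[
(\xi_1,\dots,\xi_j)=(L_l,\dots,L_1,R_1,\dots,R_{j-l}),
\]
whose colors $\sigma_1,\dots,\sigma_j$ alternate along the list, with $L_1$ red.
It is \emph{pinned} if its outer feet lie in this order on the counterclockwise
arc from $n\pb$ to $n\pc$, those of the $L_k$ before $n\pa$ and those of the $R_k$
after it. It is \emph{linked} if $L_{k+1}$ and $R_k$ are connected in $B_n$ by a
path of their color for $1\le k\le m$; note that $m=\min(l-1,j-l)$. The events
$\Ac_j(s,n)$, $\Xc_j(s,n)$, $\Yc_j(s,n)$ ask respectively for a system, a pinned
system, and a pinned linked system. Lowercase letters denote the probabilities of
these five events.

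We write each event as $E(I,O)$, with an \emph{inner condition} $I$ and an
\emph{outer condition} $O$, and put $P(I,O)=\Pb[E(I,O)]$. In the half-plane, $I$
is the radius $s$ with the choice of $\Bc$ or $\Hc$, and $O$ is the radius $n$. In
the plane, $I$ is $s$ with the label ``free'' or ``linked'', and $O$ is $n$ with
the label ``free'' or ``pinned''. We call $I$ \emph{feasible} if $E(I,O)$ is
nonempty for outer conditions of arbitrarily large radius.

\begin{remark}\label{rem:cut}
A monochromatic path in an annulus that joins two edges of the outer boundary cuts
off one of the two arcs between them from the inner boundary. No arm of the other
color lands on that arc. Now take $j$ arms, not necessarily disjoint, with colors
$\sigma_1,\dots,\sigma_j$ and outer feet in cyclic order. It follows that two of
them can be connected within the annulus only if $j$ is odd and they are the first
and the last.
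\end{remark}

\subsection{Some classical tools}

We use the RSW theorem and the FKG inequality freely. Menger's theorem states that
the largest number of disjoint paths between two sets of vertices is the smallest
size of a set of vertices meeting all such paths. We also use the following facts,
in which $s_0$ is a large constant.

\begin{enumerate}
\item[(T1)] \emph{Color switching} \cite{ADA,SW}. The probabilities $b_j$ and
$h_j$ do not change if all $j$ arms are required to be red.

\item[(T2)] \emph{Exponents} \cite{SW,No}. We have
$b_j(s_0,n)=n^{-\beta_j+o(1)}$. Let $\pi_k(s,n)$ be the probability of $k\ge2$
disjoint arms of any colors across $A(s,n)$. For $\eps>0$ and $s_0\le s\le n$,
\[
c_\eps (s/n)^{\alpha_k+\eps}\le a_k(s,n)\le\pi_k(s,n)\le C_\eps(s/n)^{\alpha_k-\eps}.
\]
For the case where all $k$ arms have the same color, see \cite[Section 2.3]{BN}.

\item[(T3)] \emph{Separation and quasi-multiplicativity} (\cite{K87},
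\cite[Section 4]{No}; see also \cite{GMM}). For $s\ge s_0$ and $n\ge 2s$, it costs
only a constant factor to require that a system in $A(s,n)$ land on prescribed
arcs and continue beyond them along prescribed disjoint tubes of fixed shapes.
Moreover,
\[
a_j(s,t)\,a_j(t,n)\le C_0\,a_j(s,n)\qquad(s_0\le s\le t\le n).
\]
\end{enumerate}

In the plane, (T3) gives, for feasible $I$ of radius $s$ and $O$ of radius
$n\ge Cs$,
\begin{equation}\label{eq:lower}
P(I,O)\ge c\,a_j(s\vee s_0,n).
\end{equation}
Indeed, for large $s$, continue a system in $A(2s,n/2)$ outwards to the required
arcs and inwards through $C_s$, and join the required pairs inside $B_s$. For
bounded $s$, replace the inward continuation by a fixed coloring of a bounded
disc. Feasibility provides such a coloring: keep one realization near $B_s$, and
redraw its finitely many paths further out. We take $s_0$ so large that all inner
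conditions of radius at least $s_0$ are feasible.

The next lemma turns Proposition~\ref{prop:ratio} into asymptotics.

\begin{lemma}\label{lem:seq}
If $f(n)=n^{-\alpha+o(1)}$ and \eqref{eq:ratio} holds, then
$f(n)=Cn^{-\alpha}(1+O(n^{-c}))$ for some $C>0$.
\end{lemma}

\begin{proof}
Put $\phi(t)=\log(2^{\alpha t}f(2^t))$ and $\Delta_x(t)=\phi(t+x)-\phi(t)$. By
\eqref{eq:ratio}, $\Delta_x(t+y)-\Delta_x(t)=O(2^{-ct})$ for $x,y\in[0,1]$.
Summing, we get $\Delta_x(t)=d(x)+O(2^{-ct})$ for some $d(x)$, uniformly in $x$.
Then $\phi(t+kx)/k\to d(x)$ as $k\to\infty$. Since $\phi(t)=o(t)$, we have
$d(x)=0$. Thus $\phi(t+x)-\phi(t)=O(2^{-ct})$, and summing again gives
$\phi(t)=\log C+O(2^{-ct})$.
\end{proof}

\subsection{The exploration process and scaling limits}\label{sec:explore}

In this subsection we rescale by $1/n$ and write $t\le1/4$ for the rescaled inner
radius. We define a domain $D$, a boundary arc $K$, and arcs $\partial_k$ that
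depend only on the parity of $k$.
\begin{itemize}
\item In the half-plane, $D$ is the unit half-disc, $\pa=1$ and $K=[-1,-t]$. The
arc $\partial_0$ is the semicircle and is red. The arc $\partial_1=[-t,t]$ is
blue, as is $[t,1]$.
\item In the plane, $D$ is the unit disc and $K$ is the counterclockwise arc from
$\pc$ to $\pb$. The arc $\partial_0$ from $\pa$ to $\pc$ is blue, and the arc
$\partial_1$ from $\pb$ to $\pa$ is red.
\end{itemize}
The color of an arc is the color given to the hexagons just outside it. The end
points of $\partial_0$ and $\partial_1$ are the \emph{marked points}. We use the
same letters for the lattice versions of these sets.

Let $\Omega=D\cup B(z_0,1/8)$, where $z_0=-3/4$ in the half-plane and
$z_0=\mathrm i$ in the plane. Let $\pe$ be the point of $\partial\Omega$ farthest
from $D$, and extend the two boundary colors up to $\pe$. The \emph{exploration
path} $\gamma$ is the interface from $\pa$ to $\pe$. It stays in $D$ until it
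meets $K$, and it visits the boundary edges of each color in their order from
$\pa$. Before meeting $K$, it can cross a monochromatic crosscut of $D$ only at a
foot where the boundary has the other color.

We use the following case of the main theorem of \cite{BR}, applied to
percolation; see also \cite[Theorem 4.1.11]{Ri}.

\begin{theorem}[Binder and Richards]\label{thm:BR}
Let $\Omega$ be a Jordan domain whose boundary is piecewise analytic without
cusps, let $\pa,\pe\in\partial\Omega$, and let $U$ be a neighborhood of $\pe$.
Approximate $(\Omega,\pa,\pe)$ from inside, within $O(1/n)$, by lattice domains of
mesh $O(1/n)$. There are $u_0>0$ and a coupling of the exploration path with
chordal ${\rm SLE}_6$ such that, with probability $1-O(n^{-u_0})$, the two curves
can be parametrized to stay within $n^{-u_0}$ of each other until one of them
enters $U$.
\end{theorem}

Our lattice domains can be placed inside $\Omega$ by a similarity within $O(1/n)$
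of the identity, so the theorem applies to them.

For small $\eps\ge1/n$ put $\eps_0=\eps$ and $\eps_{k+1}=\eps_k^{1/10}$. Call a
configuration \emph{$\eps$-regular} if:
\begin{enumerate}
\item[(R1)] for no $k\le3$ and $z\in D$ do six disjoint arms go from
$B(z,30\eps_k)$ to distance $\eps_{k+1}$ from $z$;
\item[(R2)] for no $k\le3$ and $z\in\partial D$ are there three such arms inside
$D$;
\item[(R3)] each marked point is surrounded by a red circuit and by a blue circuit,
at distances between $\eps_3$ and $\eps_4$.
\end{enumerate}
Since $\alpha_6=35/12$, we have $\pi_6(s,s')\le C(s/s')^{14/5}$. Two opposite
half-planes are independent and are exchanged by a symmetry of the lattice. Hence
three arms in a half-plane of any direction have probability at most
$C(s/s')^{7/5}$. As $D$ is convex, union bounds over nets show that (R1) and (R2)
fail at level $k$ with probability $O(\eps_k^{-2+2.52})$ and
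$O(\eps_k^{-1+1.26})$. With RSW for (R3), we get
\begin{equation}\label{eq:regular}
\Pb[\text{the configuration is $\eps$-regular}]\ge1-C\eps^{c}.
\end{equation}

Finally, Theorem~\ref{thm:free} needs the following qualitative fact. It is a
variant of \cite[Lemma 2.9]{GPS}, whose statement does not cover all our cases. We
prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:macro}
For all but countably many $t\in(0,1/4)$, both $a_j(tn,n)$ and $x_j(tn,n)$
converge as $n\to\infty$.
\end{lemma}

\section{Swaps and ratios of arm probabilities}\label{sec:swap}

In this section we show that inner and outer conditions almost factorize.

\begin{proposition}\label{prop:swap}
Let $I,I'$ be feasible inner conditions of radius at most $s$, and let $O,O'$ be
outer conditions of radius at least $n\ge Cs$. In the plane, assume that $I,I'$
are both free or that $O,O'$ are both pinned. Then
\[
P(I,O)\,P(I',O')=P(I',O)\,P(I,O')\,\big(1+O((s/n)^{c})\big).
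\]
\end{proposition}

Let $(\omega,\omega')$ be two independent configurations, and set
\[
\Ec=E(I,O)\times E(I',O'),\qquad \wt\Ec=E(I',O)\times E(I,O').
\]
By symmetry it suffices to prove $\Pb[\wt\Ec]\ge(1-C(s/n)^c)\,\Pb[\Ec]$. We may
assume that $s$ is large. The \emph{swap} in a disc sends $(\omega,\omega')$ to
$(\wt\omega,\wt\omega')$, where $\wt\omega$ is $\omega'$ inside the disc and
$\omega$ outside, and $\wt\omega'$ is $\omega$ inside and $\omega'$ outside. It is
an involution that preserves $\Pb$.

\begin{lemma}\label{lem:swap}
Let $T_1,\dots,T_\ell$ be swaps and $\Gc_1,\dots,\Gc_\ell$ events. Suppose that
each $\Gc_k$ is invariant under $T_k,\dots,T_\ell$ and that
$T_k(\Ec\cap\Gc_k)\subset\wt\Ec$. Then
$\Pb[\wt\Ec]\ge\Pb[\Ec\cap\bigcup_k\Gc_k]$.
\end{lemma}

\begin{proof}
The events $\Gc_k^*=\Gc_k\setminus\bigcup_{i<k}\Gc_i$ are disjoint, and $\Gc_k^*$
is invariant under $T_k$. So $T_k$ maps $\Ec\cap\Gc_k^*$ into
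$\wt\Ec\cap\Gc_k^*$. Sum over $k$.
\end{proof}

It therefore suffices to find such events, with $\ell\ge c\log(n/s)$, for which
\begin{equation}\label{eq:goal}
\Pb[\text{no $\Gc_k$ occurs}\mid\Ec]\le Ce^{-c\ell}.
\end{equation}

\subsection{The half-plane case}

\begin{proof}[Proof of Proposition~\ref{prop:swap} in the half-plane]
By (T1) we may take all arms red, so that $\Ec$ is increasing. Consider the radii
$\rho=\rho_k=5^{-k}n\ge 4s$, $k\ge1$, and let $T_k$ be the swap in $B_\rho^+$. Say
that a configuration has a \emph{grid} if it has $j$ disjoint red half-circuits in
$A^+(\rho/2,\rho)$, another $j$ in $A^+(\rho,2\rho)$, and $j$ disjoint red arms
across $A^+(\rho/2,2\rho)$.

In the presence of a grid, $E(I,O)$ holds if and only if $j$ disjoint red arms go
from the inner boundary to $C_\rho^+$ and $j$ go from $C_\rho^+$ to the outer
boundary. Indeed, deleting $j-1$ hexagons leaves one path intact in each of these
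five families. The five surviving paths connect the two boundaries, so Menger's
theorem gives $j$ disjoint arms.

Let $\Gc_k$ be the event that $\omega,\omega',\wt\omega,\wt\omega'$ all have a grid
at radius $\rho_k$. It is invariant under all the swaps, and
$T_k(\Ec\cap\Gc_k)\subset\wt\Ec$ by the previous paragraph. The $\Gc_k$ are
increasing and independent, and $\Pb[\Gc_k]\ge c$ by RSW and FKG. By FKG again,
the left side of \eqref{eq:goal} is at most $(1-c)^\ell$.
\end{proof}

\subsection{The plane case}\label{sec:swapplane}

Let $M$ be large and $\eta$ small; both are fixed below. Put
$\rho_k=(5M)^{-k}n$, and let $\ell$ be the last index with $\rho_\ell/M\ge 2s$. For
$\rho=\rho_k$, the $k$th \emph{block} is $A(\rho/M,5\rho)$, and $T_k$ is the swap in
$B_{3\rho}$. The blocks are disjoint and contiguous. Write $S=A(\rho/M,\rho)$.

Suppose that the largest number of disjoint arms across $S$ is exactly $j$. Apply
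Menger's theorem to the graph that joins neighboring hexagons of equal color. It
gives a set $V$ of $j$ hexagons that meets every arm across $S$. We choose $V$ by
a fixed rule from the colors in $S$, and call it the \emph{bottleneck}. Each arm of
a system that crosses $S$ contains exactly one hexagon of $V$.

Let $\Lambda(\omega,O)$ be the set of orderings $(v_1,\dots,v_j)$ of $V$ such that
some system starting from $C_{\rho/M}$ satisfies $O$ and has $v_i\in\xi_i$ for all
$i$. It is empty if there is no bottleneck. The first lemma says that these
orderings are all that matters about the configuration outside $B_\rho$.

\begin{lemma}\label{lem:neck}
Let $I$ have radius at most $s$, and let $I$ be free or $O,O'$ be pinned. Suppose
that $\omega\in E(I,O)$, that $\widehat\omega=\omega$ in $B_\rho$, and that
$\Lambda(\omega,O)\cap\Lambda(\widehat\omega,O')\ne\emptyset$. Then
$\widehat\omega\in E(I,O')$.
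\end{lemma}

Accordingly we define
\[
\Gc_k=\big\{\Lambda(\omega,O)\cap\Lambda(\wt\omega',O')\neq\emptyset\big\}\cap
\big\{\Lambda(\omega',O')\cap\Lambda(\wt\omega,O)\neq\emptyset\big\}.
\]
The swap $T_k$ exchanges the two conditions. The later swaps act inside
$B_{\rho/M}$, on which $\Gc_k$ does not depend. With Lemma~\ref{lem:neck}, this
verifies the hypotheses of Lemma~\ref{lem:swap}.

Place $\lceil 30/\eta\rceil$ equally spaced \emph{net points} on each of the
circles of radii $2\rho$ and $4\rho$. Call the block \emph{nice} for a
configuration if $S$ is not crossed by $j+1$ disjoint arms, and no net point $z$
has four disjoint arms from $B(z,6\eta\rho)$ to distance $\rho/2$. Let $\Nc_k$ be
the event that the $k$th block is nice for both $\omega$ and $\omega'$. Let
$\Fc_k$ be generated by both configurations outside $A(\rho,5\rho)$.

\begin{lemma}\label{lem:glue}
There is $\delta=\delta(j,\eta)>0$ such that, if $\rho$ is large,
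$\Pb[\Ec\cap\Gc_k\mid\Fc_k]\ge\delta\,\Pb[\Ec\cap\Nc_k\mid\Fc_k]$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}.

\begin{proof}[Proof of Proposition~\ref{prop:swap} in the plane]
We first show that most blocks are nice. Choose $\theta$ with
$2C_0\theta^{1/4}=1/2$, where $C_0\ge1$ comes from (T3). Since $\alpha_4>6/5$, a
block fails to be nice with probability at most
$\pi_{j+1}(\rho/M,\rho)+C\eta^{1/5}$. By (T2) we can fix $M$, and then $\eta$, so
that this is at most $\theta\,a_j(\rho/M,5\rho)$. On $E(I,O)$, a system crosses
every block and the two remaining annuli. By independence, (T3) and
\eqref{eq:lower},
\[
\Pb[E(I,O),\text{ at least $\ell/4$ blocks are not nice}]
\le C\,2^\ell\theta^{\ell/4}C_0^{\ell+1}P(I,O)\le C2^{-\ell}P(I,O).
\]
The same holds for $E(I',O')$. So, given $\Ec$, at least $\ell/2$ of the $\Nc_k$
occur with probability at least $1-C2^{-\ell}$.

Now put $W_k=\prod_{i\le k}(1+\delta\ind_{\Nc_i})\ind_{\Gc_i^c}$. Then
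$W_k\le W_{k-1}(1+\delta\ind_{\Nc_k}-\ind_{\Gc_k})$, and $W_{k-1}$ is
$\Fc_k$-measurable. Lemma~\ref{lem:glue} gives
$\Eb[W_k\mid\Ec]\le\Eb[W_{k-1}\mid\Ec]$, hence $\Eb[W_\ell\mid\Ec]\le1$. By
Markov's inequality, the left side of \eqref{eq:goal} is at most
$C2^{-\ell}+(1+\delta)^{-\ell/2}$.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

The remaining ingredient is a comparison between two scales.

\begin{proposition}\label{prop:scale}
Let $g=h_j$ or $g=y_j$. There is $u>0$ such that, for $n/2\le n'\le2n$ and
$n^{-u}\le t\le1/4$,
\[
g(tn,n)\le g(t'n',n')+Cn^{-u},\qquad\text{where } t'=t+n^{-u}.
\]
\end{proposition}

\subsection{Comparison of the exploration paths}\label{sec:transfer}

We work in the rescaled setting of Section~\ref{sec:explore}, with configurations
$\omega,\omega'$ of meshes $1/n,1/n'$ and exploration paths $\gamma,\gamma'$.
Couple both paths to the same ${\rm SLE}_6$, and let $\eps$ be a small negative
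power of $n$. By Theorem~\ref{thm:BR} and \eqref{eq:regular}, for small $u$ we
have $n^{-u}\ge10\eps_4$, and the following holds with probability $1-O(n^{-u})$.
Both configurations are $\eps$-regular, and $|\gamma-\gamma'|\le\eps_0$ in a common
parametrization until one of the paths comes within $1/16$ of $\pe$. We assume
this event. It suffices to show that the arm event for $\omega$ implies the arm
event for $\omega'$.

Until it meets $K$, each of the two paths has the following properties.
\begin{enumerate}
\item[(P1)] If it is within $3\eps_0$ of $\partial D$ at some time, then, followed
forwards or backwards, it meets $\partial D$ before moving a distance $2\eps_1$.
\item[(P2)] Apart from an initial segment in $B(\pa,2\eps_4)$, it stays at distance
at least $\eps_3/2$ from the marked points.
\end{enumerate}
If (P1) failed, the forward and backward strands would be two interfaces inside
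$D$, and their sides would give three disjoint arms, contrary to (R2). For (P2),
the circuits in (R3) cut off each marked point by a monochromatic crosscut. The
path crosses it once if the point is $\pa$. Otherwise we choose the crosscut with
the color of the adjacent boundary, and the path does not cross it.

The \emph{itinerary} is $(\partial_1,\partial_2,\dots,\partial_j)$ in the
half-plane. In the plane it consists of the first $j-1$ terms of
$(\overline B_t,\partial_1,\overline B_t,\partial_2,\dots)$. A path \emph{follows}
the itinerary if it visits these sets in order before it meets $K$.

\begin{lemma}\label{lem:transfer}
Suppose that $\gamma$ follows the itinerary, visiting $\partial_k$ at time
$\tau_k$. Then $\gamma'$ follows it with $\overline B_{t'}$ in place of
$\overline B_t$. It traverses an edge of $\partial_k$ at a time $\tau_k'$, and it
stays within $3\eps_1$ of $\gamma(\tau_k)$ between $\tau_k$ and $\tau'_k$.
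\end{lemma}

\begin{proof}
Let $\tau_*$ be the time at which $\gamma$ completes the itinerary. Suppose that
$\gamma[0,\tau_*]$ came within $2\eps_0$ of $K$. By (P1) and (P2), $\gamma$ would
meet $K$ within a distance $2\eps_1$, necessarily after $\tau_*$. Then
$\gamma(\tau_*)$ would be within $4\eps_1$ of $K$, which is impossible by (P2).
Hence $\gamma'[0,\tau_*]$ avoids $K$.

When $\gamma$ is in $\overline B_t$, $\gamma'$ is in $B_{t'}$. At time $\tau_k$,
(P1) gives a nearby visit of $\gamma'$ to $\partial D$, and by (P2) for $\gamma$
this visit is on $\partial_k$. The visits occur in the right order, because
consecutive sets of the itinerary are far apart.
\end{proof}

To recover arms from $\gamma'$, let $w_k\ge0$ be its last visit to
$\partial_{k-1}$ before $\tau'_k$. Consider the hexagons along
$\gamma'[w_k,\tau_k']$ that have the color of $\partial_{k-1}$. They lie in $D$,
since this stretch uses no boundary edge of that color. They form a connected
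\emph{chain} $\kappa_k$, from the edge of $\partial_{k-1}$ just beyond
$\gamma'(w_k)$ to the edge of $\partial_k$ traversed at time $\tau_k'$. On
$\partial_k$, the chain $\kappa_{k+1}$ starts beyond the end of $\kappa_k$.

\subsection{Comparison estimates in the half-plane}

\begin{proof}[Proof of Proposition~\ref{prop:scale} for $h_j$]
Suppose that $\omega$ has $j$ alternating arms from $[-t,t]$ to the semicircle.
Each separates $\pa$ from $K$, and $\gamma$ can cross the $k$th one only at its
foot on $\partial_k$. So $\gamma$ follows the itinerary, and hence so does
$\gamma'$. The chains $\kappa_1,\dots,\kappa_j$ contain arms of alternating
colors, each beyond the previous one. Thus
$\omega'\in\Hc_j(tn',n')\subset\Hc_j(t'n',n')$.
\end{proof}

\subsection{Comparison estimates in the plane}

\begin{proof}[Proof of Proposition~\ref{prop:scale} for $y_j$]
A pinned system consists of $L_1$, the $m$ pairs $(L_{k+1},R_k)$ and, when $j$ is
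even, one more arm. The $k$th pair has the color of $\partial_{k-1}$. The extra arm
lands on $\partial_m$ and has the color of that arc.

\emph{From arms to the itinerary.} Let $\xi$ be a pinned linked system of $\omega$.
The $k$th pair and its link contain a crosscut that separates $\pa$ from $K$. These
crosscuts are nested, and $\gamma$ crosses the $k$th at its foot $f_k$ on
$\partial_k$, at a time $\tau_k$. Outside $\overline B_t$, the path cannot cross an
arm that has the color of its landing arc. Such arms divide the annulus into
sectors. The points $\pa,f_1,\dots,f_m$ lie in different sectors, and for even $j$
the arc $K$ lies in yet another. To change sectors $\gamma$ must visit
$\overline B_t$. So $\gamma$ follows the itinerary, and
Lemma~\ref{lem:transfer} applies.

\emph{From the itinerary to arms.} Write $B=\overline B_{t'}$. The red side of
$\gamma'$, from its last visit to $\partial_1$ before its first visit to $B$, gives
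an arm $L_1'$. For even $j$, the extra arm comes in the same way from the last
visit to $\partial_m$ before the final visit to $B$.

Suppose that $\gamma'[w_k,\tau_k']$ misses $B$. This stretch separates the past of
$\gamma'$ from its future, and the past has visited $B$. So there is no later visit
to $B$, which forces $j$ to be odd and $k=m$. In all other cases, the parts of
$\kappa_k$ before the first and after the last visit of the stretch to $B$ contain
two arms, which are linked by $\kappa_k$. We take them as the $k$th pair. The feet
of all these arms are in the required order. For even $j$ the arms are disjoint by
Remark~\ref{rem:cut}, and we are done.

\emph{The last pair for odd $j$.} By Remark~\ref{rem:cut}, the construction can
fail only if $\gamma'[w_m,\tau'_m]$ misses $B$ or the two arms of the last pair
meet. In both cases there are times $w_m\le p\le q\le\tau_m'$ with
$|\gamma'(p)-\gamma'(q)|=O(1/n)$ such that $\gamma'[w_m,p]$ and
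$\gamma'[q,\tau'_m]$ together border a monochromatic path in the annulus from
$\partial_{m-1}$ to $\partial_m$. This path cannot cut off the arc containing
$\pa$, on which an arm of the other color lands. So it cuts off $K$.

Pass to the universal cover of $A(t,1)$ and fix a lift of $K$. Lift the two
stretches of $\gamma'$ so that together they lead from one arc adjacent to this
lift to the other. Lift the corresponding stretches of $\gamma$ alongside. Let
$\Sigma$ be the lifted sector between the arms $\xi_j$ and $\xi_1$ of $\omega$ that
contains the chosen lift of $K$, and put $\tau=\tau_m$.

Before time $\tau$, $\gamma$ crosses neither of these two arms in the annulus, and
it meets $\partial D$ only on the side of their feet that contains $\pa$. By (P1)
at time $w_m$, the stretch $\gamma[w_m,p\wedge\tau]$ therefore lies on one side of
$\Sigma$. The stretch $\gamma[q\wedge\tau,\tau]$ ends at $f_m$ and lies on the
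other side. So both arms pass between $z=\gamma(p\wedge\tau)$ and
$\gamma(q\wedge\tau)$. These two points are within $3\eps_0$ of each other if
$q\le\tau$. Otherwise both are within $4\eps_1$ of $f_m$.

If $z$ is farther than $10\eps_1$ from $\partial D$, then $q\le\tau$, and
$\xi_1,\xi_j$ give four arms from $B(z,4\eps_0)$ to distance $\eps_1$. The two
stretches of $\gamma$ are bordered by two more arms of the other color, which are
disjoint because $\Sigma$ separates them. This contradicts (R1). If $z$ is within
$10\eps_1$ of $\partial D$, then $\xi_1$ and $\xi_j$ both come within $20\eps_1$ of
one boundary point. By (P2), at least one of their outer feet is farther than
$\eps_2$ from that point. This gives three arms and contradicts (R2). Hence
$\omega'\in\Yc_j(t'n',n')$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:half}, \ref{thm:plane} and~\ref{thm:free}}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
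Write $\simeq$ for equality up to a factor $1+O(n^{-c})$. Let $g=h_j$ in the
half-plane and $g=y_j$ in the plane, and put
\[
\bar g(s,n)=\int_1^2 g(vs,n)\,dv .
\]
Take $s=n^{1-\kappa}$ with $0<\kappa<u$. Integrating
Proposition~\ref{prop:scale}, and then exchanging the roles of the two scales, we
get
\[
|\bar g(\lambda s,\lambda\mu n)-\bar g(s,\mu n)|\le Cn^{\kappa-u}
\qquad(\lambda,\mu\in[1,2]),
\]
because passing from $t$ to $t'$ only shifts $v$ by $O(n^{\kappa-u})$. Also
$\bar g(s,\mu n)\ge cn^{-C\kappa}$, by RSW in the half-plane and by
\eqref{eq:lower} in the plane. So for small $\kappa$ we have
$\bar g(\lambda s,\lambda\mu n)\simeq\bar g(s,\mu n)$.

Proposition~\ref{prop:swap} gives
$f(\lambda\mu n)\,g(v\lambda s,\lambda n)\simeq
f(\lambda n)\,g(v\lambda s,\lambda\mu n)$, uniformly in $v\in[1,2]$. Integrating
this in $v$, for the given $\lambda$ and for $\lambda=1$, we obtain
\[
\frac{f(\lambda\mu n)}{f(\lambda n)}
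\simeq\frac{\bar g(\lambda s,\lambda\mu n)}{\bar g(\lambda s,\lambda n)}
\simeq\frac{\bar g(s,\mu n)}{\bar g(s,n)}
\simeq\frac{f(\mu n)}{f(n)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:half} and~\ref{thm:plane}]
If the inner condition is not feasible, the probability $f(n)$ is eventually zero.
Suppose that it is feasible. In the half-plane, Proposition~\ref{prop:swap} with
one outer radius fixed shows that $f(n)$ is comparable to $b_j(s_0,n)$. In the
plane, $f(n)$ is comparable to $a_j(r\vee s_0,n)$ by \eqref{eq:lower}. So (T2)
identifies the exponent of $f$, and Lemma~\ref{lem:seq} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We may again assume feasibility. For small $t$ and large $n$,
Proposition~\ref{prop:swap} gives
\[
\frac{a_j(r,n)}{x_j(r,n)}=\frac{a_j(tn,n)}{x_j(tn,n)}\big(1+O(t^c)\big).
\]
For $t$ as in Lemma~\ref{lem:macro}, the quotient on the right has a finite
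positive limit, by \eqref{eq:lower} and (T2). Letting $t\to0$, we see that the left
side has one too. Now apply Theorem~\ref{thm:plane}.
\end{proof}

\section{Proof of the planar lemmas}\label{sec:lemmas}

We return to the notation of Section~\ref{sec:swapplane}.

\subsection{Splicing at a bottleneck}

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
Let $\xi$ be a system that realizes $E(I,O)$ in $\omega$. Let $\widehat\xi$ be a
system of $\widehat\omega$ that satisfies $O'$ and realizes a common ordering $v$.
Follow each arm of $\xi$ up to $V$, and continue along the arm of $\widehat\xi$
through the same hexagon. The initial parts stay in $B_\rho$, and they are disjoint
from the final parts. In either case a failure would give an arm across $S$ that
avoids $V$. So this \emph{splicing} gives a system in $\widehat\omega$ with the
inner feet of $\xi$ and the outer feet of $\widehat\xi$. If $I$ is free, we are
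done.

Let $I$ be linked, so that $O$ is pinned. We check that $\xi$ also realizes the
ordering $v$, and that its links can be taken inside $B_\rho$. The spliced system
is then linked.

\emph{The set $\Lambda(\omega,O)$ has only one element.} Let $\xi'$ be another
pinned system of $\omega$. Spliced arms are disjoint and so keep their cyclic
order. Hence $\xi'_i$ shares its hexagon of $V$ with $\xi_{i+h}$, for a fixed $h$
modulo $j$. Suppose that $h\ne0$. The colors force $j$ and $h$ to be even, so
$2\le h\le j-2$. Order the outer feet $e_i$ and $e_i'$ along the arc from $\pb$ to
$\pc$. The arm $\xi_i'$ is confined between $\xi_{i+h-1}$ and $\xi_{i+h+1}$, which
have the other color. For $i=1$ and $i=j$ this gives $e_h<e_1'$ and
$e_j'<e_{h+1}$. Thus $e_h<e_2'<e_{h+1}$, which contradicts the case $i=2$.

\emph{Hexagons of $V$ that are connected in $\omega$, inside the outer circle, are
connected in $B_\rho$.} Cut a connecting path at its visits to $V$. No piece can
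cross $S$ away from $V$, so each piece stays in $B_\rho$ or avoids $B_{\rho/M}$. By
Remark~\ref{rem:cut}, a piece of the second kind joins $v_1$ to $v_j$, and $j$ is
odd. If $v_1$ and $v_j$ were not connected in $S$, then $S$ would have $j$ distinct
crossing clusters. Crossing clusters alternate in color, so their number is even
and would be at least $j+1$. This is impossible. So the piece can be replaced by a
path in $S$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Fix both configurations outside $A(\rho,5\rho)$; all probabilities are conditional
on these colors. Suppose that $\Ec\cap\Nc_k$ occurs. Then $\omega$ has a
bottleneck, and it has a system $\xi$ from $C_{\rho/M}$ that satisfies $O$. Let $v$
be the ordering it realizes. Let $\xi_i^-$ be the part of $\xi_i$ up to its first
visit to $C_{2\rho}$, and $\xi_i^+$ the part after its last visit to $C_{4\rho}$.
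Choose net points $z_i^\pm$ within $\eta\rho$ of these two visits.

No other arm of $\xi$ meets $B(z_i^\pm,6\eta\rho)$, since two arms through this
ball would give four arms to distance $\rho/2$. Hence the balls
$D_i^\pm=B(z_i^\pm,2\eta\rho)$ are disjoint, and they lie in cyclic order on each
circle. Call $d=(v,(z_i^\pm)_i)$ the \emph{data} of $\xi$. Let $F(d)$ be the event
that $\omega$ contains disjoint paths $\xi_i^\pm$ of color $\sigma_i$ such that:
\begin{itemize}
\item $\xi_i^-$ runs in $A(\rho/M,2\rho)$ from $C_{\rho/M}$ through $v_i$ to
$B(z_i^-,\eta\rho)$;
\item $\xi_i^+$ runs outside $B_{4\rho}$ from $B(z_i^+,\eta\rho)$ to the outer
circle, staying inside that circle, and the feet are in cyclic order and satisfy
$O$;
\item $\xi_i^\pm$ avoids $D_h^\pm$ for all $h\ne i$.
\end{itemize}
Define $d'$ and $F'(d')$ in the same way for $\omega'$ and $O'$. Then
$\Ec\cap\Nc_k$ is covered by the events $F(d)\cap F'(d')$, where $(d,d')$ ranges
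over the data that actually arise on $\Ec\cap\Nc_k$. There are at most
$C(j,\eta)$ such pairs. It thus suffices to prove, for each of them,
\begin{equation}\label{eq:glue}
\Pb[\Ec\cap\Gc_k]\ge c(j,\eta)\,\Pb[F(d)\cap F'(d')].
\end{equation}

Choose disjoint tubes $U_1,\dots,U_j$ in $A(2\rho,4\rho)$, where $U_i$ runs from
$B(z_i^-,\eta\rho)$ to $B(z_i^+,\eta\rho)$ and avoids $D_h^\pm$ for $h\ne i$. Near
$C_{3\rho}$, let $U_i$ coincide with a fixed thin radial strip at angle
$2\pi i/j$. Choose tubes $U_i'$ for $d'$ with the same strips. Up to scaling by
$\rho$, only finitely many shapes are needed. Let $\Rc$ be the event that, for each
$i$, the following paths of color $\sigma_i$ exist:
\begin{itemize}
\item in $\omega$, circuits in $D_i^\pm$ around $B(z_i^\pm,\eta\rho)$ and a
lengthwise crossing of $U_i$, and the corresponding paths in $\omega'$;
\item in $\wt\omega'$, a lengthwise crossing of the tube formed by the inner half of
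$U_i$ and the outer half of $U_i'$;
\item in $\wt\omega$, a lengthwise crossing of the tube formed by the other two
halves.
\end{itemize}

Consider the colors of $\omega$ on the disjoint sets $U_i\cup D_i^-\cup D_i^+$, and
those of $\omega'$ on the corresponding sets. Condition on all other colors, and
on the $i$th sets regard $\sigma_i$ as the larger color. Then $F(d)$, $F'(d')$ and
all the events that make up $\Rc$ are increasing. The latter depend only on the
remaining colors. Each of the four configurations is a critical percolation on the
sets concerned. By FKG and RSW,
\[
\Pb[F(d)\cap F'(d')\cap\Rc]\ge c(j,\eta)\,\Pb[F(d)\cap F'(d')].
\]

On the event on the left, in each of the four configurations, the circuits join the
$i$th inner path, the $i$th tube crossing and the $i$th outer path. These connected
sets are disjoint for different $i$, so they contain a system. Therefore
\[
v\in\Lambda(\omega,O)\cap\Lambda(\wt\omega',O'),\qquad
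v'\in\Lambda(\omega',O')\cap\Lambda(\wt\omega,O),
\]
and $\Gc_k$ holds. Finally, the data arose from some pair in $\Ec$ with the same
colors in $B_\rho$ and the same orderings $v,v'$. Lemma~\ref{lem:neck} then shows
that $\Ec$ holds too. This proves \eqref{eq:glue}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:macro}}\label{app}

We follow the method of \cite[Lemma 2.9]{GPS}. The input is the existence of the
scaling limit in the following form \cite{Sm,CN}; see \cite[Section 2.3]{GPS} and
\cite[Section 5]{SS}. For finitely many piecewise smooth topological rectangles,
the joint law of their red and blue crossing events converges as the mesh tends to
zero, and the limit does not depend on how the rectangles are discretized.

Let $g=a_j$ or $g=x_j$. Since $g(tn,n)$ is nondecreasing in $t$, it is enough to
show that
\begin{equation}\label{eq:macro}
\limsup_n g(tn,n)\le\liminf_n g(t'n,n)\qquad\text{for } t<t'<1/4.
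\end{equation}
Rescale by $1/n$. Lift a system in $A(t,1)$, pinned if $g=x_j$, to the universal
cover. This gives a periodic sequence of arms $(\xi_i)_{i\in\mathbb Z}$, which we
view from left to right.

Fix $i$ and $h>0$, and suppose that the configuration is $\eps$-regular with
$10\eps_4\le h$. Replace $\xi_i$ by the leftmost arm of its color that lies within
distance $h$ of it, is to the right of $\xi_{i-1}$, and lands on the permitted arc.
Then push $\xi_{i+1}$ to the right in the same way. Make both changes periodically.
By duality, each hexagon of the new $\xi_i$ has on its left a possibly empty path
of the other color. This \emph{dual path} leads to $\xi_{i-1}$, or to distance $h$
from the old arm, or to a part of $\partial D$ where $\xi_i$ may not land. The same
holds on the right of the new $\xi_{i+1}$.

We claim that the two new arms are at least $\eps_0$ apart outside $B_{t+h}$.
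Suppose that both meet $B(z,\eps_0)$ with $|z|\ge t+h$. The old arms lie between
them, so they also pass next to $z$. No third arm meets $B(z,2\eps_2)$, by (R1) if
$z$ is farther than $2\eps_3$ from $\partial D$, and by (R2) otherwise. So each of
the two dual paths from $B(z,\eps_0)$ leaves $B(z,2\eps_2)$ or ends on a forbidden
part of $\partial D$.

If $z$ is farther than $2\eps_1$ from $\partial D$, the two arms and the two dual
paths give six arms, contrary to (R1). Otherwise the two arms and the left dual
path contradict (R2), unless that path ends on a forbidden part of $\partial D$ in
$B(z,2\eps_2)$. In that case all of $\partial D\cap B(z,2\eps_2)$ is forbidden,
since by (R3) no arm comes near a marked point. Then $\xi_i$ leaves this ball in
both directions, and together with $\xi_{i+1}$ it again contradicts (R2). This
proves the claim.

Apply the claim for $i=1,\dots,j$ in turn, each time truncating the arms at the
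enlarged inner disc and taking $h$ much smaller than the previous $\eps$. By
\eqref{eq:regular}, for every $\theta>0$ there is $\delta>0$ with the following
property for large $n$. Outside an event of probability $\theta$, a system in
$A(t,1)$ yields a system in $A(t',1)$, pinned if the first one is, whose lifted
arms are pairwise $\delta$ apart.

Tile $A(t',1)$ like a brick wall by cells of diameter at most $\delta/100$, with
$\pa,\pb,\pc$ among the corners. For each arm, take the cells within $\delta/10$ of
it and fill in the holes. This gives $j$ disjoint topological rectangles from a
finite family that does not depend on $n$. Each has one side on the inner circle
and the opposite side on the permitted arc, and each is crossed in the required
color. Conversely, any such $j$ crossings form a system of the required kind in
$A(t',1)$. The probability that the family contains $j$ such crossed rectangles
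converges. Hence \eqref{eq:macro} holds up to an error $\theta$, and $\theta$ is
arbitrary. \qed

\begin{thebibliography}{99}

\bibitem{ADA} M.~Aizenman, B.~Duplantier and A.~Aharony. Path-crossing exponents
and the external perimeter in 2D percolation. \emph{Phys. Rev. Lett.}
83:1359--1362, 1999.

\bibitem{BN} V.~Beffara and P.~Nolin. On monochromatic arm exponents for 2D
critical percolation. \emph{Ann. Probab.} 39:1286--1304, 2011.

\bibitem{BR} I.~Binder and L.~Richards. Power rate of convergence of discrete
curves: framework and applications. arXiv:2407.10243.

\bibitem{CN} F.~Camia and C.~M. Newman. Two-dimensional critical percolation: the
full scaling limit. \emph{Comm. Math. Phys.} 268:1--38, 2006.

\bibitem{DGLZ} H.~Du, Y.~Gao, X.~Li and Z.~Zhuang. Sharp asymptotics for arm
probabilities in critical planar percolation. \emph{Comm. Math. Phys.}, 2024,
doi:10.1007/s00220-024-05028-0; arXiv:2205.15901.

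\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm. Pivotal, cluster, and interface
measures for critical planar percolation. \emph{J. Amer. Math. Soc.}
26:939--1024, 2013.

\bibitem{GMM} L.~Gassmann, I.~Manolescu and M.~Mohanarangan. Generic arm separation
for planar percolation models. arXiv:2611.26458.

\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities.
\emph{Pacific J. Math.} 9:1141--1164, 1959.

\bibitem{K86} H.~Kesten. The incipient infinite cluster in two-dimensional
percolation. \emph{Probab. Theory Related Fields} 73:369--394, 1986.

\bibitem{K87} H.~Kesten. Scaling relations for 2D-percolation.
\emph{Comm. Math. Phys.} 109:109--156, 1987.

\bibitem{LS} X.~Li and D.~Shiraishi. One-point function estimates for loop-erased
random walk in three dimensions. \emph{Electron. J. Probab.} 24, 2019.

\bibitem{MNW} D.~Mendelson, A.~Nachmias and S.~S. Watson. Rate of convergence for
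Cardy's formula. \emph{Comm. Math. Phys.} 329:29--56, 2014.

\bibitem{No} P.~Nolin. Near-critical percolation in two dimensions.
\emph{Electron. J. Probab.} 13:1562--1623, 2008.

\bibitem{Ri} L.~Richards. \emph{Convergence rates of random discrete model curves
approaching SLE curves in the scaling limit}. PhD thesis, University of Toronto,
2021.

\bibitem{Sch} O.~Schramm. Conformally invariant scaling limits: an overview and a
collection of problems. In \emph{Proceedings of the ICM 2006}, Vol.~I, 513--543.

\bibitem{SS} O.~Schramm and S.~Smirnov. On the scaling limits of planar
percolation. \emph{Ann. Probab.} 39:1768--1814, 2011.

\bibitem{Sm} S.~Smirnov. Critical percolation in the plane: conformal invariance,
Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I}
333:239--244, 2001.

\bibitem{SW} S.~Smirnov and W.~Werner. Critical exponents for two-dimensional
percolation. \emph{Math. Res. Lett.} 8:729--744, 2001.

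\end{thebibliography}
\end{document}
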